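\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}

\title{Sharp Bounds for Local Average Treatment Effects\\ with a Confounded Instrument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Instrumental-variable analyses of observational data assume that the instrument is as good as randomized. We determine what remains identified about the local average treatment effect when this holds only up to a marginal sensitivity model. The usual approach bounds reduced-form effects of the instrument, which discards information contained in exclusion and monotonicity. For a binary instrument, arbitrary covariates and any integrable outcome, we give four inequalities that are necessary and sufficient for compatibility, explicit sharp bounds on the share of compliers, and sharp bounds on their average effect. The last are obtained by convex minimization over two threshold functions. At every positive level of confounding, there are distributions for which the reduced-form analysis excludes no real number while the sharp bounds establish a positive effect. Thresholds learned from an independent sample give finite-sample confidence intervals for bounded outcomes, whatever the strength of the instrument. We extend the identification results to all finite instruments and to marginal treatment effects with a continuous instrument.
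\end{abstract}

\section{Introduction}

Under exclusion and monotonicity, a randomized instrument identifies the average effect of treatment among compliers, known as the local average treatment effect or LATE (Imbens and Angrist, 1994; Angrist et al., 1996). Many instruments in use are not randomized. Distance to a hospital and a physician's prescribing habit, for example, may share unmeasured causes with the outcome. An analysis that relies on such an instrument should report how much of this confounding its conclusion can withstand.

The marginal sensitivity model (MSM) of Tan (2006) is a standard way to quantify confounding. It allows unmeasured variables to change the odds of an exposure by at most a factor $\Lambda\ge1$. Sharp bounds under this model are known for the average effect of the exposure (Dorn and Guo, 2023). When the exposure is an instrument, the customary strategy is to ask whether its effect on the adjusted outcome $Y-\beta T$ could be zero, and to retain every $\beta$ for which it could (Small and Rosenbaum, 2008; Baiocchi et al., 2010; Fogarty et al., 2021). We call this a reduced-form analysis.

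A reduced-form analysis reweights the two instrument arms without regard to compliance. Yet people whose treatment does not respond to the instrument appear in both arms with the same outcomes, so the two reweightings are linked. This leads to the question of this paper: what is the sharp identified set for the LATE when the instrument is confounded by at most $\Lambda$? To our knowledge, this question has been open.

We answer it using an idea of Olivas-Martinez and Tchetgen Tchetgen (2026). They study a valid instrument and a treatment with bounded confounding. They show that a latent density seen from two instrument arms must lie between two pointwise envelopes, and they optimize between the envelopes with a threshold. We apply the same device to the outcome densities of always-takers and never-takers, which traps the complier densities between envelopes. The new difficulty is that these densities have unknown total mass and describe the same people in two arms. Two balance equations therefore replace the usual normalization, and two thresholds replace one.

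\paragraph{Illustrative example.}
Suppose that there are no covariates, that $P(Z=1)=1/2$, and that the percentages within each instrument arm are as follows.
\begin{center}
\begin{tabular}{c@{\qquad}ccc@{\qquad}ccc}
\toprule
&\multicolumn{3}{c@{\qquad}}{$T=0$}&\multicolumn{3}{c}{$T=1$}\\
$z$&$Y=0$&$Y=1$&$Y=2$&$Y=0$&$Y=1$&$Y=2$\\
\midrule
0&30&45&5&2&12&6\\
1&30&15&5&2&12&36\\
\bottomrule
\end{tabular}
\end{center}
If the instrument is valid, 30\% of the population are compliers and the LATE equals one. Now take $\Lambda=2$. The 6\% of arm 0 who are treated with $Y=2$ are always-takers. Such people can make up at most 12\% of arm 1, so at least 24\% of arm 1 are compliers whose treated outcome is 2. Similarly, at most 1\% of arm 1 are compliers whose treated outcome is 0. Combining all restrictions of this kind gives the sharp interval $[0.447,1.643]$. The reduced-form analysis gives $[-0.929,3.100]$. It loses the sign of the effect at $\Lambda=1.70$, whereas the sign is in fact identified until $\Lambda=3.31$. Appendix~\ref{app:examples} verifies these numbers.

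\medskip
We make three contributions. First, we characterize the observed distributions compatible with the model and obtain sharp bounds on the complier share and the LATE. Second, we turn the dual form of the bounds into confidence intervals that require no accurate nuisance estimates when the sensitivity band is specified. Third, we solve the identification problem for every finite instrument, and for effects at the margin of treatment with a continuous instrument.

Section~\ref{sec:setup} defines the model. Sections~\ref{sec:compat} and~\ref{sec:bounds} give the compatibility restrictions and the sharp bounds. Section~\ref{sec:inference} treats inference, and Section~\ref{sec:multi} treats nonbinary instruments. Section~\ref{sec:discussion} reviews related work and limitations. All proofs are in the appendices.

\section{Setup and the Sensitivity Model}\label{sec:setup}

The observed data $O=(Y,T,X,Z)$ have law $P$. The treatment $T$ and instrument $Z$ are binary, the covariates $X$ take values in a standard Borel space, and the real outcome satisfies $\E|Y|<\infty$. Unsubscripted expectations are under $P$. Write $u_+=\max(u,0)$ and $u_-=\max(-u,0)$ for positive and negative parts.

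Let $T^z$ be the treatment under instrument value $z$, let $Y^t$ be the outcome under treatment $t$, and put $\xi=(Y^0,Y^1,T^0,T^1)$. A law of $(\xi,X,Z)$ is denoted by $Q$.

\begin{assumption}[Consistency and exclusion]\label{a1}
$T=T^Z$ and $Y=Y^T$.
\end{assumption}
\begin{assumption}[Monotonicity]\label{a2}
$T^1\ge T^0$.
\end{assumption}
\begin{assumption}[Bounded instrument confounding]\label{a3}
For given measurable functions with $0<\epsilon\le g_-\le g_+\le1-\epsilon$,
\[
g_-(X)\le Q(Z=1\mid \xi,X)\le g_+(X)\qquad\text{almost surely}.
\]
\end{assumption}

Write $\omega_\pm=g_\pm/(1-g_\pm)$ and $e(X)=P(Z=1\mid X)$. The MSM is the choice $\omega_\pm=\Lambda^{\pm1}e/(1-e)$. The choice $g_\pm=e\pm c$ gives the joint version of the $c$-dependence model of Masten and Poirier (2018). If the band holds conditionally on some larger latent variable that contains $\xi$, then Assumption~\ref{a3} follows by averaging.

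We call $Q$ an \emph{extension} of $P$ if it satisfies Assumptions~\ref{a1}--\ref{a3} and induces $P$. We call $P$ \emph{compatible} if it has an extension. Always-takers have $T^0=T^1=1$, never-takers have $T^0=T^1=0$, and compliers form the event $C=\{T^0<T^1\}$. Define
\[
\pi_Q=Q(C),\qquad \tau_Q=\E_Q(Y^1-Y^0\mid C),\qquad
N_Q(\beta)=\E_Q\{(Y^1-Y^0-\beta)1_C\}.
\]
The identified set for the LATE consists of the values $\tau_Q$ over extensions with $\pi_Q>0$. For these extensions, $N_Q(\beta)=\pi_Q(\tau_Q-\beta)$.

The quantity $N_Q(\beta)$ is also the average effect of $Z$ on $Y-\beta T$. Let $[B^-(\beta),B^+(\beta)]$ be the sharp bounds on that effect when $Z$ is treated as an ordinary exposure with the same propensity band. The reduced-form set
\[
\mathcal R=\{\beta:B^-(\beta)\le0\le B^+(\beta)\}
\]
therefore contains the identified set.

\section{Compatibility Restrictions under a Confounded Instrument}\label{sec:compat}

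We express densities of $(X,Y)$ relative to its law under $P$, so no restriction on the outcome distribution is needed. Put
\[
s_{tz}(x,y)=P(T=t,Z=z\mid X=x,Y=y).
\]
The densities $s_{10}$ and $s_{01}$ describe only always-takers and only never-takers, respectively. Assumption~\ref{a3} limits the contribution of each group to the opposite arm, and what remains belongs to compliers. This suggests the envelopes
\begin{equation}\label{eq:env}
\begin{aligned}
L_1&=(s_{11}-\omega_+s_{10})_+,&\qquad U_1&=s_{11}-\omega_-s_{10},\\
L_0&=(s_{00}-s_{01}/\omega_-)_+,& U_0&=s_{00}-s_{01}/\omega_+.
\end{aligned}
\end{equation}

\begin{proposition}[Complier envelopes]\label{prop:env}
Let $Q$ be an extension of $P$, and let $c_t$ be the density of $Q\{C,\,T=t,\,(X,Y)\in\cdot\,\}$. Then $L_t\le c_t\le U_t$ almost surely for $t=0,1$.
\end{proposition}

The masses of $c_0$ and $c_1$ must also agree up to the permitted odds. These two requirements exhaust the content of the model. A bar denotes conditional expectation given $X$; for instance, $\bar L_1=\E\{L_1(X,Y)\mid X\}$.

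\begin{theorem}[Compatibility and the complier share]\label{thm:compat}
The law $P$ is compatible if and only if, almost surely,
\begin{equation}\label{eq:compat}
U_1\ge0,\qquad U_0\ge0,\qquad \bar L_1\le\omega_+\bar U_0,\qquad \omega_-\bar L_0\le\bar U_1.
\end{equation}
In that case the identified set for $\pi_Q$ is $[\pi^-,\pi^+]$, where
\begin{align*}
\pi^-&=\E\{\max(\bar L_1,\omega_-\bar L_0)+\max(\bar L_0,\bar L_1/\omega_+)\},\\
\pi^+&=\E\{\min(\bar U_1,\omega_+\bar U_0)+\min(\bar U_0,\bar U_1/\omega_-)\}.
\end{align*}
\end{theorem}

At $\Lambda=1$, the last two inequalities follow from the first two. These are the restrictions of Balke and Pearl (1997) and Imbens and Rubin (1997), shown to be sharp by Kitagawa (2015). When they fail, \eqref{eq:compat} determines exactly how much confounding would reconcile the data with the other assumptions.

\begin{remark}[Relevance seen through the outcome]
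We have $\pi^->0$ exactly when $P(L_0+L_1>0)>0$. Compliers are thus guaranteed to exist as soon as confounding cannot explain the association of $Z$ with the pair $(T,Y)$. In the example, confounding can explain the association of $Z$ with $T$ once $\Lambda\ge2.5$, but $\pi^->0$ for every $\Lambda<6$.
\end{remark}

\section{Sharp Bounds}\label{sec:bounds}

Every propensity in the band is a mixture of its two endpoints. We may therefore divide compliers into two classes $k\in\{-,+\}$, with instrument propensity $g_k$ in class $k$. Let $a_k$ and $b_k$ represent the densities of $(X,Y^1)$ and $(X,Y^0)$ in that class. Call nonnegative measurable functions $(a_k,b_k)_{k\in\{-,+\}}$ a \emph{feasible array} if, almost surely,
\begin{gather}
L_1\le\sum_kg_ka_k\le U_1,\qquad L_0\le\sum_k(1-g_k)b_k\le U_0,\label{eq:box}\\
\bar a_k=\bar b_k\quad\text{for both }k.\label{eq:balance}
\end{gather}

\begin{proposition}[Sharpness mapping]\label{prop:map}
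For every feasible array there is an extension $Q$ of $P$ such that, for all $\beta$,
\begin{equation}\label{eq:map}
\pi_Q=\sum_k\E(a_k),\qquad N_Q(\beta)=\sum_k\E\{(Y-\beta)a_k-Yb_k\}.
\end{equation}
Conversely, every extension satisfies \eqref{eq:map} for some feasible array.
\end{proposition}

We attach a threshold to each balance equation. Let $\kappa=(\kappa_-,\kappa_+)$ be a pair of bounded measurable functions of $X$. For a sign $\sigma\in\{-,+\}$, put
\begin{equation}\label{eq:h}
h_1=\max_k\frac{\sigma\{Y-\beta-\kappa_k(X)\}}{g_k(X)},\qquad
h_0=\max_k\frac{\sigma\{\kappa_k(X)-Y\}}{1-g_k(X)},
\end{equation}
and define
\[
D^\sigma(\beta,\kappa)=\sum_{t=0}^1\E\{\max(h_tL_t,\,h_tU_t)\},\qquad
\Psi^\sigma(\beta)=\inf_\kappa D^\sigma(\beta,\kappa).
\]

\begin{theorem}[Representation of the sharp bounds]\label{thm:main}
Suppose that $P$ is compatible and $\pi^+>0$.
\begin{enumerate}
\item[(i)] $\Psi^\sigma(\beta)$ is the maximum of $\sigma N_Q(\beta)$ over all extensions $Q$.
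\item[(ii)] The identified set for the LATE is an interval with endpoints
\[
\beta^-=\sup\{\beta:\Psi^-(\beta)\le0\},\qquad
\beta^+=\inf\{\beta:\Psi^+(\beta)\le0\},
\]
where $\sup\emptyset=-\infty$ and $\inf\emptyset=+\infty$.
\item[(iii)] If $\pi^->0$, both endpoints are finite and attained, and $\beta^\sigma$ is the unique zero of $\Psi^\sigma$.
\end{enumerate}
\end{theorem}

For compatible $P$ we have $0\le L_t\le U_t$, so $D^\sigma$ is convex in $\kappa$. Without covariates, each evaluation of $\Psi^\sigma$ is a convex problem in two real variables, whatever the outcome distribution. The thresholds need not be optimal to give valid bounds. Any $\kappa$ with $D^+(\beta,\kappa)\le0$ certifies $\beta^+\le\beta$, and any $\kappa$ with $D^-(\beta,\kappa)\le0$ certifies $\beta^-\ge\beta$.

The next result shows that the reduced-form analysis can lose everything.

\begin{proposition}[Failure of the reduced-form analysis]\label{prop:gap}
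Fix any $\Lambda>1$. There are laws $P$, generated by a valid instrument with an arbitrarily small complier share, for which the MSM gives $\mathcal R=\mathbb R$ and $\beta^->0$. They can be chosen with no covariates, with $Y\in\{0,1,2\}$, and with every value of $(Y,T,Z)$ having positive probability.
\end{proposition}

\begin{remark}[Rosenbaum's model]
The model of Rosenbaum (2002) requires the instrument odds of any two people with the same covariates to differ by at most a factor $\Gamma$. When $e$ is bounded away from zero and one, it is the union of our models over bands with $\omega_+=\Gamma\omega_-$. Its identified set is the union of the corresponding intervals.
\end{remark}

\begin{remark}[Direct effects]
If exclusion is doubtful, one may define $Y^t$ as the outcome under treatment $t$ at a person's actual instrument value. All proofs are unchanged. Assumption~\ref{a3} then limits the combined dependence due to confounding and to direct effects of the instrument.
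\end{remark}

\section{Estimation and Inference}\label{sec:inference}

The lower envelopes are nonlinear in $P$, but they dominate linear expressions. Write $I_{tz}=1\{T=t,Z=z\}$. For functions $\chi_0,\chi_1$ of $(X,Y)$ with values in $[0,1]$, define
\begin{align*}
S^\sigma_\beta(O)={}&(h_1)_+(I_{11}-\omega_-I_{10})-(h_1)_-\,\chi_1\,(I_{11}-\omega_+I_{10})\\
&+(h_0)_+(I_{00}-I_{01}/\omega_+)-(h_0)_-\,\chi_0\,(I_{00}-I_{01}/\omega_-).
\end{align*}
Since $L_1\ge\chi_1(s_{11}-\omega_+s_{10})$, and similarly for $L_0$, conditioning on $(X,Y)$ gives
\begin{equation}\label{eq:score}
\E(S^\sigma_\beta)\ge D^\sigma(\beta,\kappa)\ge\Psi^\sigma(\beta)
\end{equation}
for compatible $P$. The first inequality is an equality when $\chi_t=1\{L_t>0\}$.

Suppose that $Y\in[0,1]$ and that the band is specified. Use a training sample to choose $\chi_0,\chi_1$ and, for each $\sigma$ and $\beta\in[-1,1]$, thresholds bounded in absolute value by a constant $K$. Any algorithm may be used. All the scores then lie in an interval of known length $B\le2(2+K)/\epsilon^2$. Let $\widehat S^\sigma_\beta$ be their averages over $n$ further independent observations. Put $r_n=B\{\log(2/\alpha)/(2n)\}^{1/2}$ and
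\[
\widehat\beta^-=\inf\{\beta\in[-1,1]:\widehat S^-_\beta\ge-r_n\},\qquad
\widehat\beta^+=\sup\{\beta\in[-1,1]:\widehat S^+_\beta\ge-r_n\},
\]
with the conventions $\inf\emptyset=1$ and $\sup\emptyset=-1$ here.

\begin{theorem}[Finite-sample outward inference]\label{thm:inference}
Suppose that $P$ is compatible and $\pi^+>0$. Conditionally on the training sample, $[\beta^-,\beta^+]\subseteq[\widehat\beta^-,\widehat\beta^+]$ with probability at least $1-\alpha$. If $\pi^->0$, then on the event that $\widehat S^\sigma_\beta\le\Psi^\sigma(\beta)+d$ for all $\sigma$ and $\beta$, where $d\ge0$,
\[
\widehat\beta^-\ge\beta^--(r_n+d)/\pi^-,\qquad \widehat\beta^+\le\beta^++(r_n+d)/\pi^-.
\]
\end{theorem}

Coverage requires neither a margin condition nor a lower bound on the complier share. Poor training affects only the width. Under the MSM the band depends on $e$. If its fitted odds are uniformly within a factor $\Lambda'$ of the true odds, the band of width $\Lambda\Lambda'$ around the fit contains the MSM band, and coverage carries over.

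\section{Sharp Bounds for Multivalued and Continuous Instruments}\label{sec:multi}

With an ordered instrument, monotonicity means that $T=1\{V\le Z\}$ for a latent switching point $V$. In this section $\xi=(Y^0,Y^1,V)$, and again $Y=Y^T$.

\subsection{Finite instruments}

Let $Z\in\{0,\dots,J\}$ and $V\in\{0,\dots,J+1\}$. Assume that the vector $\{Q(Z=z\mid\xi,X)\}_z$ lies in the convex hull of given measurable probability vectors $g_1(X),\dots,g_m(X)$, whose entries satisfy $g_{kz}\ge\epsilon$. This covers bounds on each propensity and bounds on their ratios. For $G\subseteq\{1,\dots,J\}$, take the complier event to be $C=\{V\in G\}$.

Let $\mathcal A(x,y)$ and $\mathcal B(x,y)$ be the polytopes of nonnegative arrays $(a_{vk})_{v\le J}$ and $(b_{vk})_{v\ge1}$ that satisfy, respectively,
\[
\sum_{v\le z}\sum_kg_{kz}a_{vk}=s_{1z},\qquad
\sum_{v>z}\sum_kg_{kz}b_{vk}=s_{0z},\qquad z=0,\dots,J.
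\]

\begin{theorem}[Finite instruments]\label{thm:finite}
Suppose that some extension has $Q(V\in G)>0$. Parts (i) and (ii) of Theorem~\ref{thm:main} hold for $\E_Q(Y^1-Y^0\mid V\in G)$, with
\[
D^\sigma(\beta,\kappa)=\E\Big[\max_{a\in\mathcal A}\sigma\sum_{v,k}\{(Y-\beta)1_G(v)-\kappa_{vk}\}a_{vk}
+\max_{b\in\mathcal B}\sigma\sum_{v,k}\{\kappa_{vk}-Y1_G(v)\}b_{vk}\Big].
\]
Here $\kappa_{vk}$ is a bounded function of $X$ for $1\le v\le J$, and $\kappa_{0k}=\kappa_{J+1,k}=0$.
\end{theorem}

\subsection{Continuous instruments}

We now omit covariates. Let $Z$ have a continuous positive density $f_Z$ on $[0,1]$, and let $V\in[0,1]\cup\{\infty\}$. Let $p_z(y)$ and $q_z(y)$ be the densities of $(T=1,Y=y)$ and $(T=0,Y=y)$ given $Z=z$, relative to a $\sigma$-finite measure $\nu$. Assume that they are jointly measurable and absolutely continuous in $z$, with derivatives $\dot p_z$ and $\dot q_z$, and that $(1+|y|)(p+q+|\dot p|+|\dot q|)$ is integrable for $dz\,d\nu$.

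An extension is now a family $Q_z$ of laws of $\xi$ given $Z=z$ that reproduces $(p_z,q_z)$ for every $z$ and satisfies
\begin{equation}\label{eq:lip}
Q_z\le e^{\lambda|z-z'|}Q_{z'}\qquad\text{for all }z,z'.
\end{equation}
Thus every pair of instrument values obeys the MSM with $\Lambda=e^{\lambda|z-z'|}$. The densities $r_z=dQ_z/dQ_0$ can be chosen so that $\log r_z$ is $\lambda$-Lipschitz in $z$. People whose switching point equals their own instrument value are described by the measure
\[
M(d\xi)=1\{0<V\le1\}\,r_V(\xi)\,Q_0(d\xi).
\]
For a bounded measurable weight $w\ge0$, consider
\[
\tau_w=\frac{\int w(V)(Y^1-Y^0)\,dM}{\int w(V)\,dM}.
\]
When $\lambda=0$, this is a weighted average of the marginal treatment effects of Heckman and Vytlacil (2005). When $w=f_Z$, dominated convergence shows that it is the limit of $\E_Q(Y^1-Y^0\mid Z<V\le Z+u)$ as $u\downarrow0$. That limit is the marginal policy effect of Carneiro et al.\ (2010) for a small increase in everyone's instrument. The envelopes become
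\[
L_1=(\dot p-\lambda p)_+,\quad U_1=\dot p+\lambda p,\qquad
L_0=(-\dot q-\lambda q)_+,\quad U_0=-\dot q+\lambda q.
\]

\begin{theorem}[Continuous instruments]\label{thm:cont}
An extension exists if and only if $U_0,U_1\ge0$ almost everywhere and, for almost every $z$,
\[
\int L_1\,d\nu\le\int U_0\,d\nu,\qquad \int L_0\,d\nu\le\int U_1\,d\nu.
\]
If some extension has $\int w(V)\,dM>0$, then part (ii) of Theorem~\ref{thm:main} holds for $\tau_w$, with
\[
\Psi^\sigma(\beta)=\inf_\kappa\int_0^1w(z)\int\sum_{t=0}^1\max(h_tL_t,\,h_tU_t)\,d\nu\,dz.
\]
Here $h_1=\sigma\{y-\beta-\kappa(z)\}$, $h_0=\sigma\{\kappa(z)-y\}$, and $\kappa$ ranges over bounded measurable functions.
\end{theorem}

\section{Discussion}\label{sec:discussion}

We have characterized both the testable content and the identifying power of the LATE model under bounded confounding of the instrument. Exclusion and monotonicity remain informative after exchangeability is relaxed, and they can determine the sign of an effect when the reduced form cannot.

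The envelope method, the validity of arbitrary thresholds, and outward inference follow Olivas-Martinez and Tchetgen Tchetgen (2026). They maintain a valid instrument and study population effects, so the problem solved here lies outside their model. Reduction to the two extreme propensities comes from Dorn and Guo (2023). Recovering complier distributions by subtraction is due to Imbens and Rubin (1997), and our full-data construction extends that of Kitagawa (2015). Finding a ratio as the root of a linear problem is the method of Dinkelbach (1967). Dorn et al.\ (2025) and Ji et al.\ (2023) also base valid inference on possibly suboptimal dual variables.

The closest work on invalid instruments is as follows. Picchetti (2026) relaxes independence through $c$-dependence, jointly with monotonicity, and works from bounds on probabilities of the reduced-form potential outcomes. Diegert et al.\ (2026) obtain identified sets for population potential-outcome distributions without monotonicity, so their target is not a complier effect. Dorn and Yap (2023) use likelihood-ratio bounds to study failures of exclusion. Conley et al.\ (2012) and Cinelli and Hazlett (2025) treat linear instrumental-variable regression. Small and Rosenbaum (2008) show that weak instruments are sensitive to small biases in an additive-effect model analyzed through adjusted outcomes. Proposition~\ref{prop:gap} does not contradict them. It shows that weakness alone does not force sensitivity when compliers are visible in the outcome distribution, although large samples may be needed to detect them.

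Our results have limits. We maintain monotonicity throughout. For a continuous instrument we bound effects at the margin of treatment, and not the effects of large policy changes. The intervals of Theorem~\ref{thm:inference} are conservative, and we make no claim of efficiency. Efficient inference with an estimated band is a natural next step.

\appendix
\section{Proofs of Results in the Main Text}

We use the following case of the minimax theorem of Sion (1958). Let $\mathcal K$ and $\mathcal C$ be convex subsets of topological vector spaces, with $\mathcal K$ compact. If $F$ is affine and continuous in each argument separately, then $\max_{\mathcal K}\inf_{\mathcal C}F=\inf_{\mathcal C}\max_{\mathcal K}F$.

\begin{proof}[Proof of Proposition~\ref{prop:env}]
Put $g=Q(Z=1\mid\xi,X)$, so that $\omega_-(1-g)\le g\le\omega_+(1-g)$. Always-takers have $Y=Y^1$. For a measurable set $H$, their probability of having $(X,Y)\in H$ and $Z=1$ is
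\[
\E_Q[g\,1\{T^0=1,\ (X,Y^1)\in H\}].
\]
For $Z=0$, replace $g$ by $1-g$. By monotonicity, these two measures have densities $s_{11}-c_1$ and $s_{10}$. Hence
\begin{equation}\label{eq:at}
\omega_-s_{10}\le s_{11}-c_1\le\omega_+s_{10}.
\end{equation}
The same argument for never-takers gives
\begin{equation}\label{eq:nt}
s_{01}/\omega_+\le s_{00}-c_0\le s_{01}/\omega_-.
\end{equation}
For nonnegative $c_0,c_1$, these inequalities are equivalent to $L_t\le c_t\le U_t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:map}]
Take a feasible array. Put $c_1=\sum_kg_ka_k$ and $c_0=\sum_k(1-g_k)b_k$, so that \eqref{eq:at} and \eqref{eq:nt} hold. Let $\nu_x$ be the conditional law of $Y$ given $X=x$. Give $X$ its law under $P$, and define $Q(\cdot\mid X=x)$ as the sum of the following measures.
\begin{itemize}
\item Always-takers have $Y^0=Y^1=y$. Their $\nu_x$-density is $s_{10}$ on $\{Z=0\}$ and $s_{11}-c_1$ on $\{Z=1\}$.
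\item Never-takers have $Y^0=Y^1=y$. Their $\nu_x$-density is $s_{00}-c_0$ on $\{Z=0\}$ and $s_{01}$ on $\{Z=1\}$.
\item For each $k$ with $\bar a_k(x)>0$, a class of compliers has outcome measure
\[
\frac{b_k(x,y_0)\,a_k(x,y_1)}{\bar a_k(x)}\,\nu_x(dy_0)\,\nu_x(dy_1).
\]
Within this class, $Z$ is Bernoulli with mean $g_k(x)$, independently of the outcomes.
\end{itemize}
By \eqref{eq:balance}, class $k$ has marginal densities $b_k$ and $a_k$. Compliers therefore contribute $c_1$ to the cell $(T,Z)=(1,1)$ and $c_0$ to the cell $(0,0)$. Each observed cell has density $s_{tz}$, so $Q$ is a probability law that induces $P$.

For always-takers and never-takers, Assumption~\ref{a3} follows from \eqref{eq:at} and \eqref{eq:nt}. For compliers, $Q(Z=1\mid\xi,X)$ is a convex combination of $g_-$ and $g_+$. Equation~\eqref{eq:map} holds by construction.

Conversely, let $Q$ be an extension. Write $g=\theta_-g_-+\theta_+g_+$, where $\theta_-,\theta_+$ are measurable, nonnegative and sum to one. Define
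\[
A_k(H)=\E_Q[\theta_k1_C1\{(X,Y^1)\in H\}],\qquad
B_k(H)=\E_Q[\theta_k1_C1\{(X,Y^0)\in H\}].
\]
Since $g\ge\epsilon$,
\[
\epsilon A_k(H)\le Q\{C,\ Z=1,\ (X,Y^1)\in H\}\le P\{(X,Y)\in H\}.
\]
Thus $A_k$ has a density $a_k\le1/\epsilon$. Likewise, $B_k$ has a density $b_k\le1/\epsilon$. In particular, both potential outcomes are integrable among compliers.

The functions $\sum_kg_ka_k$ and $\sum_k(1-g_k)b_k$ are the densities $c_1$ and $c_0$ of Proposition~\ref{prop:env}, which gives \eqref{eq:box}. The measures $A_k$ and $B_k$ have the same $X$-marginal, which gives \eqref{eq:balance}. Summing over $k$ gives \eqref{eq:map}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compat}]
For a feasible array, put $m_1=\sum_kg_k\bar a_k$ and $m_0=\sum_k(1-g_k)\bar a_k$. Then $U_0,U_1\ge0$, the complier share is $\E(m_0+m_1)$, and
\begin{equation}\label{eq:mass}
\bar L_t\le m_t\le\bar U_t,\qquad \omega_-m_0\le m_1\le\omega_+m_0.
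\end{equation}
These inequalities imply \eqref{eq:compat}. They also imply
\begin{align*}
\max(\bar L_1,\omega_-\bar L_0)&\le m_1\le\min(\bar U_1,\omega_+\bar U_0),\\
\max(\bar L_0,\bar L_1/\omega_+)&\le m_0\le\min(\bar U_0,\bar U_1/\omega_-),
\end{align*}
so $\pi^-\le\pi_Q\le\pi^+$.

Now assume \eqref{eq:compat}. Then $L_t\le U_t$. The pair formed by the two lower limits in the last display satisfies \eqref{eq:mass}: the first requirement follows from \eqref{eq:compat}, and the second from $\omega_-\le\omega_+$. The same is true of the pair of upper limits, and hence of convex combinations of the two pairs. It remains to realize any measurable pair satisfying \eqref{eq:mass}.

Choose $c_t=L_t+\vartheta_t(X)(U_t-L_t)$, with $\vartheta_t\in[0,1]$, so that $\bar c_t=m_t$. Where $m_0+m_1=0$, set the array to zero. Elsewhere both masses are positive, and $m_1/(m_0+m_1)\in[g_-,g_+]$. There are then measurable $\alpha_k(X)\ge0$ with
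\[
\sum_kg_k\alpha_k=m_1,\qquad \sum_k(1-g_k)\alpha_k=m_0.
\]
The array $a_k=\alpha_kc_1/m_1$, $b_k=\alpha_kc_0/m_0$ is feasible. Proposition~\ref{prop:map} gives an extension with complier share $\E(m_0+m_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal K$ be the set of nonnegative arrays satisfying \eqref{eq:box}. It is convex, weak-$*$ closed in $L^\infty(P_{X,Y})^4$, and bounded by $1/\epsilon$. By the Banach--Alaoglu theorem it is weak-$*$ compact. Define
\[
F(a,b;\kappa)=\sigma\sum_k\E\{(Y-\beta-\kappa_k)a_k+(\kappa_k-Y)b_k\}.
\]
Because $\E|Y|<\infty$, this is weak-$*$ continuous in $(a,b)$. It is continuous in $\kappa$ for the supremum norm, and affine in each argument.

If \eqref{eq:balance} holds, the terms involving $\kappa$ cancel and $F=\sigma N_Q(\beta)$ for the associated extension. If it fails, $\inf_\kappa F=-\infty$. By Proposition~\ref{prop:map} and the minimax theorem,
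\[
\max_Q\sigma N_Q(\beta)=\inf_\kappa\max_{\mathcal K}F.
\]
The inner maximum can be taken pointwise. Given $c_1=\sum_kg_ka_k$, the largest value of $\sum_k\sigma(Y-\beta-\kappa_k)a_k$ is $h_1c_1$. It is attained by placing all mass on an index that attains the maximum in \eqref{eq:h}. The best choice of $c_1$ is $U_1$ where $h_1>0$, and $L_1$ elsewhere. The same reasoning applies to $b$. All these choices are measurable, so $\max_{\mathcal K}F=D^\sigma(\beta,\kappa)$. This proves (i).

By (i), $\Psi^+(\beta)\le0$ holds exactly when $\tau_Q\le\beta$ for every extension with $\pi_Q>0$. Likewise, $\Psi^-(\beta)\le0$ holds exactly when $\tau_Q\ge\beta$ for all such extensions. This identifies the endpoints. The feasible arrays with positive share form a convex set. On each segment of that set, $\tau_Q$ is a continuous ratio of affine functions, so its values form an interval. This proves (ii).

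The feasible arrays form a weak-$*$ closed subset of $\mathcal K$, because \eqref{eq:balance} says that $\E\{u(X)(a_k-b_k)\}=0$ for all bounded $u$. If $\pi^->0$, then $\tau_Q$ is continuous on this compact set and attains its extremes. Hence $\Psi^\sigma(\beta^\sigma)=0$. Each function $\beta\mapsto N_Q(\beta)$ has slope at most $-\pi^-$, so $\Psi^+$ is strictly decreasing and $\Psi^-$ is strictly increasing. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inference}]
The complier outcome laws are absolutely continuous with respect to the observed outcome law, so $\beta^\pm\in[-1,1]$. By Theorem~\ref{thm:main}, $\Psi^+$ is $1$-Lipschitz and is positive to the left of $\beta^+$. Thus $\Psi^+(\beta^+)\ge0$, and \eqref{eq:score} shows that $S^+_{\beta^+}$ has nonnegative mean.

Condition on the training sample. Hoeffding's inequality gives
\[
P(\widehat S^+_{\beta^+}<-r_n)\le\exp(-2nr_n^2/B^2)=\alpha/2.
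\]
Outside this event, $\widehat\beta^+\ge\beta^+$. The lower limit is symmetric, and a union bound proves coverage.

For $\beta>\beta^+$, every extension has $N_Q(\beta)\le-\pi^-(\beta-\beta^+)$. On the stated event, $\widehat S^+_\beta\ge-r_n$ therefore implies $-r_n\le d-\pi^-(\beta-\beta^+)$. This gives the bound on $\widehat\beta^+$, and the other bound is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Given an extension, write its propensity vector as $\sum_k\theta_kg_k$ with measurable convex weights. Such weights can be obtained from the first affinely independent subfamily, in a fixed enumeration, whose convex hull contains the vector. Let $a_{vk}$, for $v\le J$, be the density of
\[
H\mapsto\E_Q[\theta_k1\{V=v,\ (X,Y^1)\in H\}].
\]
Define $b_{vk}$ from $Y^0$ in the same way for $v\ge1$. These densities exist and are at most $1/\epsilon$, because the relevant outcome is observed when $Z=J$ or $Z=0$, respectively. Consistency gives $a\in\mathcal A$ and $b\in\mathcal B$ almost surely. Also $\bar a_{vk}=\bar b_{vk}$ for $1\le v\le J$.

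Conversely, take measurable arrays with these properties. For $1\le v\le J$, create a class with $V=v$ and the product outcome measure used in the proof of Proposition~\ref{prop:map}. For $v=0$ and $v=J+1$, set $Y^0=Y^1$, with densities $a_{0k}$ and $b_{J+1,k}$. In class $(v,k)$, draw $Z$ from $g_k$. The equations defining $\mathcal A$ and $\mathcal B$ say that this law induces $P$, and its propensity vector lies in the required hull. In both directions,
\[
N_Q(\beta)=\sum_{v\in G}\sum_k\E\{(Y-\beta)a_{vk}-Yb_{vk}\}.
\]

The measurable selections from $\mathcal A\times\mathcal B$ form a convex weak-$*$ compact set. Attach the multipliers $\kappa_{vk}$ to the balance equations and apply the minimax theorem as before. The pointwise maxima are attained measurably by enumerating the finitely many basic solutions. This proves (i), and (ii) follows as in Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
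To obtain the stated version of $r_z$, choose densities for rational $z$. By \eqref{eq:lip}, their logarithms are $\lambda$-Lipschitz outside one null set. Extend them by continuity; dominated convergence shows that the limits are densities of $Q_z$. In particular, $|\dot r_z|\le\lambda r_z$ for almost every $z$.

We show that the possible densities $c_1$ of $(V,Y^1)$ and $c_0$ of $(V,Y^0)$ under $M$ are exactly the pairs satisfying, almost everywhere,
\begin{equation}\label{eq:cfeas}
L_t\le c_t\le U_t,\qquad \int c_1(z,y)\,\nu(dy)=\int c_0(z,y)\,\nu(dy).
\end{equation}

\emph{Necessity.} For a Borel set $H$,
\[
\int_Hp_z\,d\nu=\int r_z\,1\{V\le z,\ Y^1\in H\}\,dQ_0.
\]
Substitute $r_z=r_V+\int_V^z\dot r_s\,ds$ and apply Fubini's theorem to obtain
\[
\int_H(p_z-p_0)\,d\nu=M(V\le z,\ Y^1\in H)+\int_0^z\!\!\int\dot r_s\,1\{V\le s,\ Y^1\in H\}\,dQ_0\,ds.
\]
The last term defines a signed measure dominated in absolute value by $\lambda p_s(y)\,ds\,\nu(dy)$. It therefore has density $\rho_1p$ with $|\rho_1|\le\lambda$. Hence $c_1$ exists and equals $\dot p-\rho_1p$.

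For the untreated, substitute $r_z=r_{V\wedge1}-\int_z^{V\wedge1}\dot r_s\,ds$ on $\{V>z\}$. The same calculation gives $c_0=-\dot q+\rho_0q$ with $|\rho_0|\le\lambda$. Both densities are nonnegative and have the same $V$-marginal, which proves \eqref{eq:cfeas}.

\emph{Sufficiency.} Given \eqref{eq:cfeas}, there are measurable $\rho_0,\rho_1$, bounded in absolute value by $\lambda$, such that almost everywhere
\begin{equation}\label{eq:ode}
\dot p=\rho_1p+c_1,\qquad \dot q=\rho_0q-c_0.
\end{equation}
Let $m(v)$ be the common mass in \eqref{eq:cfeas}. Define a measure $\widetilde M$ as follows. On $\{0<V\le1\}$ it has density $c_0(v,y_0)c_1(v,y_1)/m(v)$, taken as zero where $m(v)=0$. On $\{V=0\}$, set $Y^0=Y^1$ with density $p_0$. On $\{V=\infty\}$, set $Y^0=Y^1$ with density $q_1$. Put $dQ_z=R_z\,d\widetilde M$, where
\[
R_z=\begin{cases}
\exp\big\{\int_V^z\rho_1(s,Y^1)\,ds\big\},&V\le z,\\[2pt]
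\exp\big\{-\int_z^{V\wedge1}\rho_0(s,Y^0)\,ds\big\},&V>z.
\end{cases}
\]
The function $\log R_z$ is $\lambda$-Lipschitz in $z$, so \eqref{eq:lip} holds. The treated and untreated outcome densities under $Q_z$ are
\begin{gather*}
p_0(y)e^{\int_0^z\rho_1(s,y)ds}+\int_0^zc_1(v,y)e^{\int_v^z\rho_1(s,y)ds}\,dv,\\
q_1(y)e^{-\int_z^1\rho_0(s,y)ds}+\int_z^1c_0(v,y)e^{-\int_z^v\rho_0(s,y)ds}\,dv.
\end{gather*}
These are the unique solutions of \eqref{eq:ode} with boundary values $p_0$ and $q_1$, so they equal $p_z$ and $q_z$. Thus each $Q_z$ is a probability law with the required observed distribution. Since $R_V=1$ on $\{0<V\le1\}$, the associated measure $M$ is the restriction of $\widetilde M$ to that set.

\emph{Compatibility and bounds.} A pair satisfying \eqref{eq:cfeas} exists exactly when $U_0,U_1\ge0$ and the two intervals $[\int L_t\,d\nu,\int U_t\,d\nu]$ intersect for almost every $z$. In that case, interpolate between the envelopes to reach the mass $\max_t\int L_t\,d\nu$. This is the stated compatibility condition.

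Write $c_t=L_t+\vartheta_t(U_t-L_t)$. The functions $\vartheta_t$ with values in $[0,1]$ form a convex weak-$*$ compact set. Apply the minimax theorem to
\[
\sigma\iint w(z)\big[\{y-\beta-\kappa(z)\}c_1+\{\kappa(z)-y\}c_0\big]\,d\nu\,dz.
\]
The infimum over $\kappa$ enforces equal masses where $w>0$. Where $w=0$, any pair satisfying \eqref{eq:cfeas} may be used without changing the objective. Pointwise maximization gives the displayed formula for $\Psi^\sigma(\beta)$. That quantity is therefore the maximum of $\sigma\int w(V)(Y^1-Y^0-\beta)\,dM$ over all extensions. The conclusion follows as in Theorem~\ref{thm:main}(ii).
\end{proof}

\section{Calculations for the Examples}\label{app:examples}

Suppose that there are no covariates, $P(Z=1)=1/2$, and $Y\in\{0,1,2\}$. Put $f_{tz}(y)=P(T=t,Y=y\mid Z=z)$. Under the MSM, $g_-=1/(1+\Lambda)$ and $g_+=\Lambda/(1+\Lambda)$. Define
\begin{align*}
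\ell_1&=(f_{11}-\Lambda f_{10})_+,&u_1&=f_{11}-f_{10}/\Lambda,\\
\ell_0&=(f_{00}-\Lambda f_{01})_+,&u_0&=f_{00}-f_{01}/\Lambda.
\end{align*}
Then $D^\sigma=\frac12\sum_{t,y}\max(h_t\ell_t,h_tu_t)$. With both thresholds equal to one,
\begin{equation}\label{eq:cert}
D^-(0,1)=\frac{1+\Lambda}{2}\Big\{u_1(0)+u_0(2)-\frac{\ell_1(2)+\ell_0(0)}{\Lambda}\Big\}.
\end{equation}
For the reduced form we use the sharp MSM bounds of Dorn and Guo (2023). When $e=1/2$, the largest or smallest mean in an arm gives weight $(1+\Lambda)/2$ to the highest or lowest fraction $1/(1+\Lambda)$ of its distribution, and weight $(1+\Lambda^{-1})/2$ to the rest. The bounds $B^\pm$ are differences of opposite extremes.

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
For small $\eta>0$, put $\delta=\eta/\{6(\Lambda-1)\}$. Let $Z$ be a fair coin independent of $\xi$. Give mass $\eta$ to compliers with $(Y^0,Y^1)=(1,2)$. Among always-takers and never-takers, give mass $\delta$ to each of $(T,Y)=(1,0),(1,2),(0,2)$. Give mass $(1-\eta-3\delta)/3$ to each of $(1,1),(0,0),(0,1)$.

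Then $u_1(0)=u_0(2)=\delta(1-1/\Lambda)$, $\ell_1(2)=5\eta/6$, and $\ell_0(0)=0$. Equation~\eqref{eq:cert} gives $D^-(0,1)=-(1+\Lambda)\eta/(4\Lambda)<0$. Also $\pi^->0$, because $\ell_1(2)>0$. Theorem~\ref{thm:main} yields $\beta^->0$.

Consider the reduced-form bounds for $v_1Y+v_2T$, where $v$ is a unit vector. They are jointly continuous in $(\eta,v)$, including at $\eta=0$. At $\eta=0$, both arms have the same law of $(T,Y)$, supported on three noncollinear points. Every such linear combination is then nondegenerate, so its bounds contain zero in their interior. By compactness of the unit circle, this remains true for all $v$ when $\eta$ is small. Rescaling shows that $\mathcal R=\mathbb R$.
\end{proof}

\paragraph{Sharp bounds in the illustrative example.}
At $\Lambda=2$, in percentage points,
\[
\ell_1=(0,0,24),\quad u_1=(1,6,33),\quad \ell_0=(0,15,0),\quad u_0=(15,37.5,2.5).
\]
Substitution shows that $D^-=0$ at $\beta=17/38$ and $\kappa=(1,1)$. It also shows that $D^+=0$ at $\beta=23/14$ and $(\kappa_-,\kappa_+)=(5/21,5/42)$.

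To see that these bounds are attained, write $(y_0,y_1;m_0,m_1)$ for a block of compliers with outcomes $(y_0,y_1)$ that makes up $m_z$ percent of arm $z$. The lists
\begin{gather*}
(2,2;2.5,5),\quad(1,2;9.5,19),\quad(1,1;12,6),\quad(1,0;2,1),\\
(0,2;12,24),\quad(0,2;3,1.5),\quad(1,2;15,7.5)
\end{gather*}
both respect the envelopes, and each block has $m_1/m_0\in\{\Lambda,1/\Lambda\}$. They therefore define feasible arrays. Their average effects are $17/38$ and $23/14$.

For $\Lambda\le6$, \eqref{eq:cert} equals $(1+\Lambda)(13\Lambda-43)/(200\Lambda)$. Thus $\beta^->0$ whenever $\Lambda<43/13$. At $\Lambda=43/13$, the blocks
\[
(2,2;\tfrac{150}{43},\tfrac{150}{13}),\quad(1,2;\tfrac{60}{43},\tfrac{60}{13}),\quad(1,0;\tfrac{60}{13},\tfrac{60}{43})
\]
are feasible and have average effect zero.

\paragraph{Reduced-form bounds in the illustrative example.}
At $\Lambda=2$, the effect of $Z$ on $T$ is at least $0.075$, so $B^-$ and $B^+$ are strictly decreasing. The weighting rule gives
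\[
B^-(\beta)=-0.0975-0.105\beta\quad(-1\le\beta\le0),\qquad
B^+(\beta)=0.2325-0.075\beta\quad(\beta\ge2).
\]
Hence $\mathcal R=[-13/14,\,31/10]$. For $\Lambda\le2$, the same rule gives $B^-(0)=(1+\Lambda)(73-43\Lambda)/(200\Lambda)$, which vanishes at $\Lambda=73/43$.

\begin{thebibliography}{99}
\bibitem{air} Angrist, J. D., Imbens, G. W., and Rubin, D. B. (1996). Identification of causal effects using instrumental variables. \emph{J. Amer. Statist. Assoc.} 91, 444--455.
\bibitem{bslr} Baiocchi, M., Small, D. S., Lorch, S., and Rosenbaum, P. R. (2010). Building a stronger instrument in an observational study of perinatal care for premature infants. \emph{J. Amer. Statist. Assoc.} 105, 1285--1296.
\bibitem{bp} Balke, A. and Pearl, J. (1997). Bounds on treatment effects from studies with imperfect compliance. \emph{J. Amer. Statist. Assoc.} 92, 1171--1176.
\bibitem{chv} Carneiro, P., Heckman, J. J., and Vytlacil, E. (2010). Evaluating marginal policy changes and the average effect of treatment for individuals at the margin. \emph{Econometrica} 78, 377--394.
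\bibitem{ch} Cinelli, C. and Hazlett, C. (2025). An omitted variable bias framework for sensitivity analysis of instrumental variables. \emph{Biometrika} 112.
\bibitem{chr} Conley, T. G., Hansen, C. B., and Rossi, P. E. (2012). Plausibly exogenous. \emph{Rev. Econ. Stat.} 94, 260--272.
\bibitem{dmp} Diegert, P., Masten, M. A., and Poirier, A. (2026). Assessing sensitivity to IV exclusion and exogeneity without first stage monotonicity. Preprint.
\bibitem{dink} Dinkelbach, W. (1967). On nonlinear fractional programming. \emph{Management Sci.} 13, 492--498.
\bibitem{dg} Dorn, J. and Guo, K. (2023). Sharp sensitivity analysis for inverse propensity weighting via quantile balancing. \emph{J. Amer. Statist. Assoc.} 118, 2645--2657.
\bibitem{dgk} Dorn, J., Guo, K., and Kallus, N. (2025). Doubly-valid/doubly-sharp sensitivity analysis for causal inference with unmeasured confounding. \emph{J. Amer. Statist. Assoc.} 120, 331--342.
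\bibitem{dy} Dorn, J. and Yap, L. (2023). Sensitivity analysis for linear estimators. Preprint.
\bibitem{flkk} Fogarty, C. B., Lee, K., Kelz, R. R., and Keele, L. J. (2021). Biased encouragements and heterogeneous effects in an instrumental variable study of emergency general surgical outcomes. \emph{J. Amer. Statist. Assoc.} 116, 1625--1636.
\bibitem{hv} Heckman, J. J. and Vytlacil, E. (2005). Structural equations, treatment effects, and econometric policy evaluation. \emph{Econometrica} 73, 669--738.
\bibitem{ia} Imbens, G. W. and Angrist, J. D. (1994). Identification and estimation of local average treatment effects. \emph{Econometrica} 62, 467--475.
\bibitem{ir} Imbens, G. W. and Rubin, D. B. (1997). Estimating outcome distributions for compliers in instrumental variables models. \emph{Rev. Econ. Stud.} 64, 555--574.
\bibitem{jls} Ji, W., Lei, L., and Spector, A. (2023). Model-agnostic covariate-assisted inference on partially identified causal effects. Preprint.
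\bibitem{kit} Kitagawa, T. (2015). A test for instrument validity. \emph{Econometrica} 83, 2043--2063.
\bibitem{mp} Masten, M. A. and Poirier, A. (2018). Identification of treatment effects under conditional partial independence. \emph{Econometrica} 86, 317--351.
\bibitem{omtt} Olivas-Martinez, A. and Tchetgen Tchetgen, E. (2026). Sharp instrumental variable bounds under the marginal sensitivity model. arXiv:2610.22513.
\bibitem{pic} Picchetti, P. (2026). Sensitivity analysis for instrumental variables under joint relaxations of monotonicity and independence. arXiv:2603.25529.
\bibitem{ros} Rosenbaum, P. R. (2002). \emph{Observational Studies}, 2nd ed. Springer.
\bibitem{sion} Sion, M. (1958). On general minimax theorems. \emph{Pacific J. Math.} 8, 171--176.
\bibitem{sr} Small, D. S. and Rosenbaum, P. R. (2008). War and wages: the strength of instrumental variables and their sensitivity to unobserved biases. \emph{J. Amer. Statist. Assoc.} 103, 924--933.
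\bibitem{tan} Tan, Z. (2006). A distributional approach for causal inference using propensity scores. \emph{J. Amer. Statist. Assoc.} 101, 1619--1637.
\end{thebibliography}

\end{document}
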